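# A Short Proof for Isoperimetric Pentagonal Tilings

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short, self-contained proof of the theorem of Chung et al. that Cairo and Prismatic pentagons minimize perimeter among planar tilings by unit-area convex polygons with at most five sides. It rests on one piecewise linear function of an angle and needs no numerical estimates. A brief addendum removes the convexity hypothesis, as those authors conjectured.

## 1. Introduction

By Hales's honeycomb theorem [H], no division of the plane into unit areas uses less perimeter than the regular hexagonal tiling. For pentagons the answer must be less symmetric, since the regular pentagon does not tile. Chung et al. [C1, Thm. 3.5] showed that among convex tiles the best are the Cairo and Prismatic pentagons, each of perimeter

$$P_0=2\sqrt{2+\sqrt3}.$$

Our main Theorem 3.4 is their result, including tilings that are not edge to edge and the equality cases.

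The proof in [C1] is the only earlier one we know. Later work has treated flat tori [C2] and the symmetries of optimal tilings ([B], [ZW]). Ghang, Martin, and Waruhiu [G] proved special cases of the conjecture in [C1] that convexity is unnecessary. Our Theorem 4.1, which the main proof does not use, proves that conjecture.

The original proof counts "large" angles by Euler's formula, passes to a minimizing collection of polygons, and proves that a family of functions of two variables is convex. It then compares triangles, quadrilaterals, and pentagons by separate estimates to four decimal places. We replace all of this by assigning to each angle $a$ a weight $w(a)$ with two properties:

*The weights around any vertex of the tiling have nonnegative sum. A tile whose weights sum to $W$ has perimeter at least $P_0+2W/P_0$.*

Summing over the tiles gives the theorem. The first property is nearly immediate. The second follows from a one-variable tangent-line estimate and the Cauchy–Schwarz inequality.

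From [C1] we keep the classical bound for a polygon with given angles (Proposition 3.1), the role of the mean angle at a vertex, and the idea of linearizing at the optimal tile. Adding local correction terms that disappear on summation is the familiar discharging method, and is also the plan of [H]. The new ingredients are the weight and the inequality of Lemma 3.3.

## 2. Tilings

**2.1. Definitions.** A *tile* is a closed region of unit area bounded by a simple polygon. A *tiling* is a covering of the plane by tiles with disjoint interiors, not necessarily edge to edge. It is *monohedral* if all its tiles are congruent. The *corners* of a tile are its vertices with angle different from $\pi$. Corners of different tiles are counted separately.

Let $D_R$ be the open disc of radius $R$ about the origin, and let $L(R)$ be the length in $D_R$ of the union of the tile boundaries. The *perimeter ratio* is

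$$\rho=\limsup_{R\to\infty}\frac{L(R)}{\pi R^2}.$$

Corners aside, a point lies on the boundaries of at most two tiles. Hence the boundary lengths in $D_R$ of the individual tiles add up to at most $2L(R)$.

A unit-area pentagon circumscribed about a circle, with three angles $2\pi/3$ and two angles $\pi/2$, is *Prismatic* if its right angles are adjacent and *Cairo* otherwise. Both kinds tile: join the centers of adjacent faces in the Archimedean tilings 3.3.3.4.4 and 3.3.4.3.4, and rescale. Both have perimeter $P_0$ by Proposition 3.1, so every tiling by them has $\rho=P_0/2$.

The next lemma lets us ignore the tiles at the rim of a large disc, however long and thin they are.

**Lemma 2.2.** *If $\rho<\infty$, the number $B$ of tiles meeting the circle $\partial D_R$ is $O(R^{3/2})$. Hence each disc meets only finitely many tiles, and the number $N$ of tiles inside $D_R$ is $\pi R^2-O(R^{3/2})$.*

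*Proof.* Let $R\ge4$. The annulus $R-\sqrt R<|x|<R+\sqrt R$ has area $4\pi R^{3/2}$, so it contains at most that many tiles. Any other tile meeting $\partial D_R$ also meets one of the two circles bounding the annulus. The boundary of this tile meets both that circle and $\partial D_R$, since otherwise the tile would contain a disc of radius at least 2. So its boundary has length at least $\sqrt R$ in $D_{2R}$. Therefore

$$B\le 4\pi R^{3/2}+2L(2R)/\sqrt R=O(R^{3/2}).$$

Comparing areas gives $\pi R^2-B\le N\le\pi R^2$. ∎

## 3. Isoperimetric Pentagonal Tilings

We start with an inequality due to Lhuilier, also known as the planar case of Lindelöf's theorem. For completeness we include the classical proof by inner parallel polygons (see [F, Chapt. I]).

**Proposition 3.1.** *A convex polygon with perimeter $P$, area $A$, and angles $a_i$ satisfies*

$$P^2\ge 4AS,\qquad\text{where } S=\sum\cot(a_i/2).$$

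*Equality holds exactly when the polygon is circumscribed about a circle.*

*Proof.* Move all sides inward at unit speed until the area vanishes, at time $r$. The area and perimeter vary continuously, and except at the finitely many moments when sides disappear, $A'=-P$ and $P'=-2S$. At such a moment consecutive exterior angles $\theta_i=\pi-a_i$ are replaced by their sum. This increases $S=\sum\tan(\theta_i/2)$, because tangent is strictly superadditive below $\pi/2$. Hence

$$\big(P^2-4S(0)A\big)'=-4P\,\big(S-S(0)\big)\le0 .$$

Since $A\to0$, the quantity $P^2-4S(0)A$ ends nonnegative, so it starts nonnegative.

If it starts at zero, then no side disappears before time $r$, and $P\to0$. So the polygon shrinks to a point at distance $r$ from all the original sides. Conversely, a polygon circumscribed about a circle of radius $r$ has $P=2rS$ and $A=r^2S$. ∎

To define the weight, subtract from $\cot(a/2)$ its chord between $\pi/2$ and $2\pi/3$:

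$$h(a)=\cot(a/2)-1+m(a-\pi/2),\qquad m=(6-2\sqrt3)/\pi,\qquad 0<a\le\pi .$$

For any five angles with sum $3\pi$,

$$\sum\cot(a_i/2)=5-m\pi/2+\sum h(a_i)=P_0^2/4+\sum h(a_i).\tag{1}$$

The function $h$ is strictly convex and vanishes at $\pi/2$ and $2\pi/3$. Thus

$$\alpha=h'(2\pi/3)=m-2/3\qquad\text{and}\qquad\beta=-h'(\pi/2)=1-m$$

are positive. Their sum is $1/3$, so each is less than $1/3$. The *weight* of a corner with angle $a$ is the higher of the tangent lines to $h$ at its two zeros:

$$w(a)=\max\{\alpha(a-2\pi/3),\ \beta(\pi/2-a)\}.$$

It is negative between $\pi/2$ and $2\pi/3$, zero at these two angles, positive elsewhere, and always less than 1.

**Lemma 3.2.** *In a locally finite tiling by convex tiles, the weights of the corners at any one point have nonnegative sum.*

*Proof.* Suppose $d\ge1$ corners meet at the point. Either they fill the angle $2\pi$ and $d\ge3$, or the point lies inside a side of another tile, they fill the angle $\pi$, and $d\ge2$. So their mean angle is either exactly $2\pi/3$ or at most $\pi/2$. In the first case $\sum w(a_i)\ge\alpha\sum(a_i-2\pi/3)=0$. In the second, $\sum w(a_i)\ge\beta\sum(\pi/2-a_i)\ge0$. ∎

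**Lemma 3.3.** *A convex tile with at most five sides, perimeter $P$, and total weight $W$ satisfies*

$$P\ge P_0+2W/P_0,$$

*with equality only if it is Cairo or Prismatic.*

*Proof.* We first show that $h$ exceeds its two tangent lines with room to spare:

$$x+x^2/2\le h(a)\qquad\text{for }x=w(a).\tag{2}$$

Let $b$ be $\pi/2$ or $2\pi/3$, chosen so that $x=h'(b)(a-b)$. Since $h'(s)=m-\frac12-\frac12\cot^2(s/2)$, for $s\ne b$ in $(0,\pi]$ we have

$$\frac{h'(s)-h'(b)}{s-b}=\frac{\cot(b/2)+\cot(s/2)}2\cdot\frac{\cot(b/2)-\cot(s/2)}{s-b}\ \ge\ \frac1{2\sqrt3}\cdot\frac12\ >\ \frac19 .$$

Here we used that $\cot(b/2)\ge1/\sqrt3$ and that $\cot(s/2)$ has derivative at most $-1/2$. Integrating $h'(s)-h'(b)$ from $b$ to $a$ gives $h(a)-x\ge(a-b)^2/18$. This is at least $x^2/2$ because $|h'(b)|<1/3$, which proves (2).

Now, if necessary, add angles of $\pi$ to the tile so that it has five angles $a_i$ with sum $3\pi$. This does not change $\sum\cot(a_i/2)$. Put $x_i=w(a_i)$ and $X=\sum x_i$. Then $X\ge W$, since $w(\pi)>0$. By Proposition 3.1 with (1), then (2), then Cauchy–Schwarz, and finally $P_0^2>10$,

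$$\begin{aligned}P^2&\ge P_0^2+4\sum h(a_i)\\&\ge P_0^2+4X+2\sum x_i^2\\&\ge P_0^2+4X+\tfrac25X^2\\&\ge(P_0+2X/P_0)^2 .\end{aligned}\tag{3}$$

Hence $P\ge P_0+2X/P_0\ge P_0+2W/P_0$.

If equality holds, the last line of (3) forces $X=0$, and the line before it then forces every $x_i=0$. So all five angles are $\pi/2$ or $2\pi/3$, and by their sum exactly two are right angles. Equality in the first line means that the tile is circumscribed about a circle. ∎

**Theorem 3.4** ([C1, Thm. 3.5]). *Every tiling of the plane by unit-area convex polygons with at most five sides has perimeter ratio at least $P_0/2$, the value attained by Cairo and Prismatic tiles. If a doubly periodic or monohedral tiling attains this value, all its tiles are Cairo or Prismatic.*

*Remark.* As noted in [C1], the equality statement needs some such hypothesis, since changing finitely many tiles does not affect $\rho$.

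*Proof of Theorem 3.4.* We may assume $\rho<\infty$, so that Lemma 2.2 applies. Sums below run over the $N$ tiles $T$ inside $D_R$.

By Lemma 3.2, the corners lying in $D_R$ have nonnegative total weight. They consist of all the corners of those $N$ tiles and at most $5B$ others, each of weight less than 1. Hence $\sum W(T)\ge-5B$.

By Lemma 3.3, $\delta(T)=P(T)-P_0-2W(T)/P_0$ is nonnegative. Therefore

$$2L(R)\ \ge\ \sum P(T)\ \ge\ NP_0-10B/P_0+\sum\delta(T)\ =\ P_0\pi R^2+\sum\delta(T)-O(R^{3/2}).$$

Dividing by $2\pi R^2$ gives $\rho\ge P_0/2$.

If $\rho=P_0/2$, then $\sum\delta(T)=o(R^2)$. In a doubly periodic or monohedral tiling, each tile has at least $cR^2$ congruent copies inside $D_R$, for some $c>0$ and all large $R$. So every tile has $\delta=0$ and is Cairo or Prismatic. ∎

## 4. Nonconvex Tiles

The inequality (2) leaves enough room to pay for nonconvex tiles as well. The comparison with the convex hull and the count of obtuse angles at a vertex used below also appear in [G, §2].

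**Theorem 4.1.** *Theorem 3.4 remains true without the hypothesis that the tiles are convex.*

*Proof.* Lemma 2.2 does not use convexity. So it suffices to give the corners new weights, still less than 1 and depending only on the shape of the tile, for which the conclusions of Lemmas 3.2 and 3.3 hold.

Let $\mu=1/40$ and $\tilde w=\max\{w,-\mu\}$. The minimum of $h$ occurs where $\cot(a/2)=\sqrt{2m-1}$, at $a\approx1.812$, and is approximately $-0.0215$. Also $h(\pi)=2-\sqrt3>0.26$. On the other hand, $x+x^2/2$ is less than $-0.024$ at $x=-\mu$ and less than $0.251$ at $x=9\mu$. With (2), this shows that $x+x^2/2\le h(a)$ holds

$$\text{for }x=-\mu\text{ or }x=\tilde w(a)\text{ at every }a,\qquad\text{and for }x=9\mu\text{ at }a=\pi.\tag{4}$$

The convex hull of a nonconvex tile has three or four corners. We assign weights as follows.

1. In a convex tile, a corner with angle $a$ gets $\tilde w(a)$.
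2. A nonconvex tile with quadrilateral hull $FGHK$ is, after relabeling, a pentagon $FEGHK$ with a reflex corner $E$. Its angles at $H$ and $K$ are those of the hull, and these corners get $\tilde w$ of their angles. The corners $F$ and $G$ get $3\mu$, and $E$ gets $\mu$.
3. In a nonconvex tile with triangular hull, every corner gets $3\mu$.

*Vertices.* If all corners at a point are weighted by $\tilde w$, their angles are less than $\pi$, and the proof of Lemma 3.2 applies because $\tilde w\ge w$. Otherwise some corner there has weight $3\mu$, or is reflex and has weight $\mu$. A negative weight is at least $-\mu$ and belongs to an angle greater than $\pi/2$. At most three such angles fit around a point, and at most one fits beside a reflex angle. So the sum is nonnegative.

*Tiles.* The chain (3) holds for any numbers $x_i$ with $x_i+x_i^2/2\le h(a_i)$, and in particular for the choices in (4). In case 1, take $x_i=\tilde w(a_i)$. Since $\tilde w$ has the same sign as $w$, the proof of Lemma 3.3 is unchanged.

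In cases 2 and 3, apply (3) to the hull. Its perimeter is at most that of the tile and its area exceeds 1, so the first inequality is strict. In case 2, let $x_i$ be $\tilde w$ at $H$ and $K$, $-\mu$ at $F$ and $G$, and $9\mu$ at the added angle $\pi$. Since $9\mu-2\mu=3\mu+3\mu+\mu$, we get $X=W$. In case 3, let $x_i$ be $-\mu$ at the three corners and $9\mu$ at the two added angles. Then $X=15\mu\ge W$. In both cases $P>P_0+2W/P_0$. ∎
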